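\documentclass[eqsecnum,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Casimir scaling, $N$-ality and convexity of the static potentials\\ from non-Abelian center domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the static potentials of the domain structure model for every SU($N$) and every irreducible representation. We show that the usual square ansatz violates the convexity condition for any choice of its parameters. We then impose the center constraint on the ordered product of the fluctuating non-Abelian fluxes in a domain. The resulting potentials are proved to be convex at all distances and to obey $N$-ality exactly beyond the domain size. When the domains fill the vacuum, Casimir scaling holds over a finite fraction of the domain size, with corrections exponentially small in the strength $\tau$ of the fluctuations. The $k$-string tensions then follow the Casimir law up to relative order $1/\tau$. The intermediate and asymptotic fundamental tensions agree to the same order, without fine tuning.
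\end{abstract}

\maketitle

\section{INTRODUCTION}\label{Sect0}

A model of color confinement has to reproduce three properties of the static potential $V_r(R)$ between sources in a representation $r$. At intermediate distances the potential is linear, with a slope proportional to the quadratic Casimir $C_r$ \cite{Deldar:1999vi,Bali:2000un}. At large distances gluons screen the sources and the slope depends only on the $N$-ality \cite{Kratochvila}. At all distances reflection positivity requires \cite{Bachas}
\begin{equation}\label{bachas}
V_r'(R)\ge 0,\qquad V_r''(R)\le 0 .
\end{equation}
As is customary in this subject, we call such a potential convex, and we call a region with $V_r''>0$ a concavity.

The thick center vortex model \cite{Faber} and its extension, the domain structure model \cite{Greensite}, account approximately for the first two properties, but their potentials develop concavities. These have been reduced by letting the vortex profile fluctuate \cite{Deldar:2010}, by symmetrizing it \cite{Lookzadeh}, and by adjusting the weights of the domains \cite{Nejad:2019}. For SU(4), Hosseini Nejad \cite{Nejad:2024} argued that vortex interactions leave only $z_0$ vacuum domains and $z_1$ vortices. He found $N$-ality and approximate Casimir scaling for the representations $\{4\}$, $\{6\}$ and $\{15\}$, and has since given a similar analysis for G$_2$ \cite{Nejad:2026}. These studies rest on plots for a few representations. We know of no version of the model in which the three properties have been established for all of them. In addition, the intermediate and asymptotic fundamental tensions agree only after a parameter is tuned, which the authors of Ref.~\cite{Greensite} regard as the main weakness of their model.

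In this paper we obtain the three properties analytically, for all $N$ and all representations, and remove this tuning. We keep the picture of Ref.~\cite{Greensite}, in which the flux in a domain is random apart from a center constraint. The change is that we average the group factor over the fluctuations and treat the constraint in a non-Abelian way. Describing the flux by diffusion on the group is a known idea \cite{Brzoska,Arcioni,Buividovich}. In Refs.~\cite{Brzoska,Arcioni} screening comes from a center-symmetric potential added to the diffusion, whereas here it comes from the constraint on each domain. The character sum we use is the known Wilson loop of two-dimensional Yang--Mills theory on a sphere \cite{Migdal,Rusakov,Cordes}, summed over center twists. What is new is its use as the group factor of a domain, and the results on the potentials that follow.

In section \ref{Sect1} we recall the model and reduce Eq.~(\ref{bachas}) to a condition on a single domain. In section \ref{Sect2} we first show that the square ansatz fails this condition. Subsection \ref{subsect1} repairs the dilute vacuum of $z_0$ domains and vortices. Subsection \ref{subsect2} contains the main result, and subsection \ref{subsect3} gives explicit bounds for SU(4). We conclude in section \ref{Sect3}.

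\section{The domain model and the convexity condition}\label{Sect1}

We write $D=N^2-1$ and normalize the generators so that $C_F=D/2N$ for the fundamental representation and $C_A=N$ for the adjoint. An irreducible representation $r$ has dimension $d_r$, character $\chi_r$ and $N$-ality $k_r$, and
\begin{equation}\label{trace}
\mathrm{Tr}\,T_r^a=0,\qquad \frac{1}{d_r}\mathrm{Tr}\,T_r^aT_r^b=\frac{C_r}{D}\,\delta^{ab}.
\end{equation}

A domain is a square of area $A_d=L_d^2$ whose total flux is a center element $z_n=e^{2\pi in/N}$. Each site of the plane carries a domain of type $n$ with probability $f_n$, and $f=\sum_nf_n\le1$. Different domains are independent and randomly oriented in color space. A domain with a fraction $s$ of its area inside a Wilson loop multiplies the loop by a group factor $G_r^{(n)}(s)$, where $G_r^{(n)}(0)=1$ and $G_r^{(n)}(1)=z_n^{k_r}$. The potential is \cite{Faber,Greensite}
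\begin{equation}\label{potential}
V_r(R)=\rho\int dx\;u_r(s(x)),\qquad u_r=-\ln w_r,\qquad
w_r(s)=1-\sum_nf_n\big[1-\mathrm{Re}\,G_r^{(n)}(s)\big].
\end{equation}
Here $x$ is the position of the domain and $\rho$ is the number of sites per unit area. The earlier work uses $\rho=1$ in lattice units, and no ratio of potentials or forces depends on $\rho$. The potential is defined when $w_r>0$, and then $u_r\ge0$ and $u_r(0)=0$.

Let $t=R/L_d$. For $t\le1$, the overlap $s(x)$ rises linearly from $0$ to $t$ over a length $R$, stays constant over a length $L_d-R$, and falls back to $0$. Hence
\begin{equation}\label{Vt}
V_r(R)=\rho L_d\Big[2\int_0^tu_r(s)\,ds+(1-t)\,u_r(t)\Big],
\end{equation}
and differentiation gives
\begin{equation}\label{Vder}
V_r'(R)=\rho\big[u_r(t)+(1-t)\,u_r'(t)\big],\qquad
V_r''(R)=\frac{\rho}{L_d}\,(1-t)\,u_r''(t).
\end{equation}
For $t\ge1$, widening the loop only adds domains that are fully enclosed. The force is then the constant
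\begin{equation}\label{sigmak}
\sigma_{k_r}=\rho\,u_r(1),
\end{equation}
which depends only on the $N$-ality. It is non-negative and joins continuously to Eq.~(\ref{Vder}). Therefore \emph{the potential is convex at all distances if and only if}
\begin{equation}\label{criterion}
(\ln w_r)''(s)\ge0\qquad\text{for }0<s<1 .
\end{equation}
We call such a function $w_r$ log-convex. By H\"older's inequality, a sum of log-convex functions is log-convex.

When Eq.~(\ref{criterion}) holds, we have $u_r(s)\ge s\,u_r(t)/t$ for $s\le t$. Inserting this in Eq.~(\ref{Vt}), and using the fact that the force does not increase, we get
\begin{equation}\label{sandwich}
\rho L_d\,u_r(t)\le V_r(R)\le\rho\,u_r'(0)\,R\qquad(0\le R\le L_d).
\end{equation}

Using an integral instead of a sum over plaquettes is harmless. For integers $1\le R\le L_d$ and $u_j=u_r(j/L_d)$, the sum equals $2\sum_{j<R}u_j+(L_d-R+1)u_R$. Its second difference is $(L_d-R)(u_{R+1}-2u_R+u_{R-1})$. Thus Eq.~(\ref{criterion}) gives convexity and Eq.~(\ref{sandwich}) for the sum as well.

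\section{Static potentials induced by SU($N$) center domains}\label{Sect2}

The square ansatz \cite{Greensite} assigns a definite angle to each overlap:
\begin{equation}\label{square}
G_r^{(n)}(s)=\frac1{d_r}\mathrm{Tr}\,e^{i\vec\alpha^{(n)}(s)\cdot\vec{\mathcal H}},\qquad
|\vec\alpha^{(n)}(s)|^2=\kappa\,s(1-s)+|\vec\alpha^{(n)}_{max}|^2s^2 .
\end{equation}
The $\mathcal H_i$ are the Cartan generators, $\vec\alpha^{(n)}_{max}$ produces the center element $z_n$, and $\kappa>0$ is the parameter denoted $A_d/2\mu$ in Ref.~\cite{Nejad:2024}. This ansatz meets three difficulties.

First, the final SU(4) potentials of Ref.~\cite{Nejad:2024} are not convex. They have $\kappa=4$, $f_0=0.03$, $f_1=0.01$ and $|\vec\alpha^{(1)}_{max}|=\pi\sqrt6$. The real parts of the group factors of $\{4\}$, $\{6\}$ and $\{15\}$ are $\cos^3\theta$, $\cos2\theta$ and $(3+2\cos4\theta)/5$, with $\theta=\alpha/(2\sqrt6)$. They expand as $1-a_r\alpha^2+b_r\alpha^4+\dots$, where $a_r=C_r/30$ and
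\begin{equation}
(C_r,b_r)=\Big(\frac{15}8,\frac7{4608}\Big),\quad\Big(\frac52,\frac1{864}\Big),\quad\Big(4,\frac1{135}\Big),
\end{equation}
respectively. It follows that
\begin{equation}\label{expansion}
u_r'(0)=4fa_r,\qquad \tfrac12u_r''(0)=a_r(6\pi^2f_1-4f)-16fb_r+8f^2a_r^2 .
\end{equation}
The last expression exceeds $0.025$ in all three cases, so each potential begins with a concavity. For $\{6\}$ the effect is large: the force starts at $\rho/75$ and ends at $-\rho\ln0.98>\rho/50$. Equations (\ref{Vt}) and (\ref{expansion}) also show that the Casimir ratios drift at first order in the distance,
\begin{equation}\label{drift}
\frac{V_{\{15\}}}{V_{\{4\}}}=\frac{C_{\{15\}}}{C_{\{4\}}}\big[1-c\,t+O(t^2)\big],\qquad c\simeq0.119 .
\end{equation}

Second, \emph{no choice of parameters makes the square ansatz convex for all representations.} We use only that there are finitely many types of domains and that $\vec\alpha^{(n)}(s)/\sqrt s\to\vec v_n\ne0$ as $s\to0$. The argument therefore also covers the G$_2$ ansatz of Ref.~\cite{Nejad:2026}. Let $r_m$ be the representation with all Dynkin labels equal to $m-1$. Weyl's character formula gives a product over the positive roots,
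\begin{equation}
G^{(n)}_{r_m}=\prod_{\vec\beta>0}\frac{\sin(m\,\vec\beta\cdot\vec\alpha^{(n)}/2)}{m\sin(\vec\beta\cdot\vec\alpha^{(n)}/2)} .
\end{equation}
With $\mathrm{sinc}\,y=(\sin y)/y$, we then have for fixed $y>0$
\begin{equation}
\lim_{m\to\infty}w_{r_m}(y^2/m^2)=1-f+\Phi(y),\qquad
\Phi(y)=\sum_nf_n\prod_{\vec\beta>0}\mathrm{sinc}\,(y\,\vec\beta\cdot\vec v_n/2).
\end{equation}
Suppose that $V_{r_m}$ is defined and convex for infinitely many $m$. For these $m$, the inequalities $u''\le0$ and $u(1)\ge0$ imply $w(s_2)\le w(s_1)^{(1-s_2)/(1-s_1)}$ whenever $s_1<s_2$. Taking the limit, we find that $\Phi$ is non-increasing.

Now group the types according to the number $p\ge1$ of positive roots with $\vec\beta\cdot\vec v_n\ne0$. This gives $\Phi=\sum_py^{-p}P_p(y)$, where each $P_p$ is a finite sum of sines and cosines. Take the smallest $p$ that occurs. Near $y=0$, $P_p$ behaves as a positive multiple of $y^p$, so it is not constant. Hence $P_p'$ is a nonzero almost periodic function of mean zero, and it exceeds a fixed positive number at arbitrarily large $y$. Since $y^p\Phi'=P_p'+O(1/y)$, the function $\Phi$ increases somewhere, which is a contradiction. So convexity fails for every sufficiently large $m$.

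The third difficulty concerns the vortex content and holds for any profile. Suppose the SU(4) vacuum contains only $z_0$ domains and vortices $z_1$, $z_1^*$, the vortices having total probability $F$. Then $\sigma_1=-\rho\ln(1-F)$ and $\sigma_2=-\rho\ln(1-2F)\ge2\sigma_1$. Convexity and Casimir scaling of the initial slopes give $\sigma_2\le V'_{\{6\}}(0)=\frac43V'_{\{4\}}(0)$, so that
\begin{equation}\label{twothirds}
\sigma_1\le\tfrac23\,V'_{\{4\}}(0).
\end{equation}
A nearly constant fundamental force therefore requires $z_2$ vortices. Their effect on the SU(4) string tensions was studied in Ref.~\cite{Deldar:2007}, and doubly charged vortices are observed in SU(4) lattice simulations \cite{Oxman}.

To overcome these difficulties we let the flux fluctuate according to the heat kernel of the group,
\begin{equation}\label{heat}
K_\tau(g)=\sum_\lambda d_\lambda\,\chi_\lambda(g)\,e^{-\tau C_\lambda},
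\end{equation}
where the sum runs over all irreducible representations. It is a strictly positive probability density with respect to the Haar measure. It is invariant under conjugation and inversion, and satisfies $K_\tau*K_{\tau'}=K_{\tau+\tau'}$. The average of a representation matrix over $K_\tau$ is $e^{-\tau C_r}$ times the unit matrix.

\subsection{Dilute domains and static potentials}\label{subsect1}

We first keep the probabilities $f_n$ free, as in Ref.~\cite{Nejad:2024}. In Ref.~\cite{Greensite} the two terms of Eq.~(\ref{square}) arise as the variance and the squared mean of a Gaussian flux, and the group factor is evaluated at the root mean square angle. We average it instead. As an ansatz, we take the enclosed flux to be $e^{is\vec\alpha^{(n)}_{max}\cdot\vec{\mathcal H}}h$, where $\vec\alpha^{(0)}_{max}=0$ and $h$ is distributed by $K_{\tau s(1-s)}$. This gives
\begin{equation}\label{damped}
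G_r^{(n)}(s)=e^{-\tau C_rs(1-s)}\,\frac1{d_r}\mathrm{Tr}\,e^{is\vec\alpha^{(n)}_{max}\cdot\vec{\mathcal H}},\qquad \tau=\frac{\kappa}{2D}.
\end{equation}
By Eq.~(\ref{trace}), this agrees with the square ansatz to second order in the angle. In particular, the initial slopes $\rho f\tau C_r$ and the asymptotic tensions are unchanged.

Let $F=\sum_{n\ge1}f_n>0$. We show that \emph{the potentials of all representations are convex at all distances provided that}
\begin{equation}\label{sufficient}
\sum_{n\ge1}f_n|\vec\alpha^{(n)}_{max}|^2\le\kappa\,(f_0-F).
\end{equation}
Let $\omega$ run over the eigenvalues of $\vec\alpha^{(n)}_{max}\cdot\vec{\mathcal H}$ for $n\ge1$, and let $\langle\cdot\rangle$ denote the sum over them with weights $f_n/d_r$. Then
\begin{equation}
w_r=1-f+e^{-\tau C_rs(1-s)}\varphi(s),\qquad \varphi=f_0+\langle\cos\omega s\rangle .
\end{equation}
We have $\langle1\rangle=F$ and $\langle\omega^2\rangle=(C_r/D)\sum_nf_n|\vec\alpha^{(n)}_{max}|^2$. Condition (\ref{sufficient}) implies $f_0>F$, so $\varphi\ge f_0-F>0$ and $\langle1+\cos\omega s\rangle\le\varphi$. The Cauchy--Schwarz inequality then gives
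\begin{equation}
\varphi'^2=\langle\omega\sin\omega s\rangle^2\le\langle\omega^2(1-\cos\omega s)\rangle\,\langle1+\cos\omega s\rangle
\le\langle\omega^2(1-\cos\omega s)\rangle\,\varphi .
\end{equation}
Since $-\varphi''=\langle\omega^2\cos\omega s\rangle$, we obtain
\begin{equation}
-(\ln\varphi)''=-\frac{\varphi''}{\varphi}+\frac{\varphi'^2}{\varphi^2}\le\frac{\langle\omega^2\rangle}{f_0-F}\le2\tau C_r .
\end{equation}
Thus $e^{-\tau C_rs(1-s)}\varphi$ is log-convex. Adding the constant $1-f$ preserves this property, and Eq.~(\ref{criterion}) follows.

The condition is not far from necessary. For the fundamental representation, the inequality $w''(0)\ge w'(0)^2$ reads
\begin{equation}
\sum_{n\ge1}f_n|\vec\alpha^{(n)}_{max}|^2\le\kappa f\Big[1+\frac{(1-f)\kappa}{8N}\Big].
\end{equation}
For SU(4) with $\kappa=4$ and only $z_0$ and $z_1$ domains, all potentials are therefore convex if $f_0\ge16f_1$. The fundamental one is not convex if $f_0\le12f_1$.

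As a result, vacuum domains do remove the concavities, as proposed in Refs.~\cite{Nejad:2019,Nejad:2024}, once the flux is averaged and they are frequent enough. The price is the one anticipated in Eq.~(\ref{twothirds}). For $f_0=0.16$ and $f_1=0.01$, the fundamental force falls by a factor of about four between small and large distances. The next subsection removes this defect.

\subsection{Non-Abelian center constraint and static potentials}\label{subsect2}

We divide a domain into $M$ equal subregions and give them independent fluxes $h_1,\dots,h_M\in\mathrm{SU}(N)$, each distributed by $K_{\tau/M}$. We then impose the single constraint
\begin{equation}\label{constraint}
h_1h_2\cdots h_M\in\mathbb Z(N).
\end{equation}
No profile has to be chosen. The constraint also fixes the relative probabilities of the domain types,
\begin{equation}\label{fn}
f_n=f\,\frac{K_\tau(z_n)}{\sum_mK_\tau(z_m)} .
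\end{equation}

Let $g$ be the product of the fluxes of consecutive subregions covering a fraction $s$ of the domain. The product in Eq.~(\ref{constraint}) is central, so it is unchanged by cyclic permutations and we may place these subregions first. By the convolution property, $g$ has a density proportional to $K_{s\tau}(g)\sum_nK_{(1-s)\tau}(g^{-1}z_n)$. This does not depend on $M$, and we use it for all $s$. The sum over $n$ removes the representations of nonzero $N$-ality from the second kernel.

Now $\int dg\,\chi_r\chi_\nu\bar\chi_\lambda=N_{r\nu}^\lambda$ is the multiplicity of $\lambda$ in $r\otimes\nu$. Averaging $\chi_r(g)/d_r$, we therefore find $w_r=1-f+f\,\mathcal G_r$ with
\begin{equation}\label{G}
\mathcal G_r(s)=\frac1{Z_0(\tau)}\sum_{\nu:\,k_\nu=0}\ \sum_\lambda\frac{d_\lambda d_\nu}{d_r}\,N_{r\nu}^\lambda\;e^{-\tau[sC_\lambda+(1-s)C_\nu]},
\qquad Z_k(\tau)=\sum_{\lambda:\,k_\lambda=k}d_\lambda^2\,e^{-\tau C_\lambda}.
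\end{equation}

We use two standard facts \cite{Humphreys}. Among the representations of $N$-ality $k\ne0$, the smallest Casimir belongs only to the antisymmetric tensor of rank $k$, for which
\begin{equation}
d_{[k]}=\binom Nk,\qquad C_{[k]}=\frac{(N+1)\,k(N-k)}{2N}.
\end{equation}
Among the nontrivial representations of zero $N$-ality, the smallest Casimir belongs only to the adjoint, so $C_\nu\ge N$ for all of them.

Our main result consists of three statements. They hold for every $N\ge2$ and every nontrivial irreducible representation $r$.

(i) \emph{Convexity and $N$-ality.} For all $\tau>0$ and $0<f\le1$, the potential $V_r$ is convex at all distances. Its initial slope is $\rho f\tau C_r$. For $R\ge L_d$ it is exactly linear, with slope
\begin{equation}\label{tension}
\sigma_k=-\rho\ln\Big[1-f+f\,\frac{Z_k(\tau)}{Z_0(\tau)}\Big],\qquad k=k_r .
\end{equation}
This slope vanishes for $k=0$ and is positive otherwise.

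(ii) \emph{Casimir scaling.} Let $f=1$ and $\sigma=\rho\tau$, and define $R_r=\frac12L_d\sqrt{N/C_r}$. For all $\tau>0$ and $0\le R<R_r$,
\begin{equation}\label{casimir}
0\le\sigma C_rR-V_r(R)\le\frac{\rho L_d}{D}\Big[Z_0\big(\tau(1-R/R_r)\big)-1\Big].
\end{equation}
Since $Z_0(y)-1\simeq D^2e^{-Ny}$ at large $y$, the error is exponentially small in $\tau$.

(iii) \emph{Screening and $k$-strings.} Let $f=1$ and $\tau\to\infty$. For $k\ne0$,
\begin{equation}\label{kstring}
\sigma_k=\sigma\Big[C_{[k]}-\frac2\tau\ln\binom Nk\Big]
\end{equation}
up to exponentially small terms. The ratio $V_r/\sigma$ tends to a continuous piecewise linear function of $R$. Its slope at $R=tL_d<L_d$ is $C_\lambda$, where $(\lambda,\nu)$ is the pair that attains
\begin{equation}\label{emin}
e_r(t)=\min\big\{tC_\lambda+(1-t)C_\nu:\ k_\nu=0,\ \lambda\subset r\otimes\nu\big\}.
\end{equation}

The case $f=1$ describes a vacuum filled with domains, a possibility already allowed in Ref.~\cite{Greensite}. For example, one may tile the plane by rows of domains with independent uniform offsets, so that $\rho=1/A_d$. By the law of large numbers, a long loop in a typical fixed tiling then has the potential (\ref{potential}).

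To derive these statements, consider the Hermitian operator $Y=-2\sum_aT_r^a\otimes T_\nu^a$ on $r\otimes\nu$. On a component $\lambda$ it equals $C_r+C_\nu-C_\lambda$. Let $\langle\cdot\rangle_\nu$ be the trace over $r\otimes\nu$ divided by $d_rd_\nu$. Then Eq.~(\ref{G}) becomes
\begin{equation}\label{GY}
\mathcal G_r(s)=e^{-\tau sC_r}\sum_{\nu:\,k_\nu=0}p_\nu\,\langle e^{\tau sY}\rangle_\nu,\qquad
p_\nu=\frac{d_\nu^2e^{-\tau C_\nu}}{Z_0(\tau)},\qquad\sum_\nu p_\nu=1 .
\end{equation}
For a unit vector $\psi$, the Cauchy--Schwarz inequality gives $\sum_a\|T^a_r\psi\|\,\|T_\nu^a\psi\|\le\sqrt{C_rC_\nu}$. Together with Eq.~(\ref{trace}), this yields
\begin{equation}\label{moments}
\|Y\|\le B_\nu\equiv2\sqrt{C_rC_\nu},\qquad\langle Y\rangle_\nu=0,\qquad\langle Y^2\rangle_\nu=\frac{B_\nu^2}{D}.
\end{equation}
The dimensions $d_\nu$ grow only polynomially in $C_\nu$. The first bound therefore shows that the series (\ref{GY}) and its $s$-derivatives converge uniformly on $[0,1]$.

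We begin with (i). Every term of Eq.~(\ref{G}) is an exponential of $s$ with a non-negative coefficient, and so is the constant $1-f$. Hence $w_r$ is positive and log-convex, and Eq.~(\ref{criterion}) gives convexity. From $\langle Y\rangle_\nu=0$ we get $\mathcal G_r'(0)=-\tau C_r$, which gives the initial slope.

At $s=1$ the sum over $\nu$ in Eq.~(\ref{G}) can be done. Since $N_{r\nu}^\lambda$ is also the multiplicity of $\nu$ in $\bar r\otimes\lambda$, the sum $\sum_{\nu:\,k_\nu=0}d_\nu N_{r\nu}^\lambda$ equals $d_rd_\lambda$ if $k_\lambda=k_r$ and vanishes otherwise. Thus $\mathcal G_r(1)=Z_{k_r}/Z_0$, and Eq.~(\ref{tension}) follows from Eq.~(\ref{sigmak}). This ratio is also equal to $\sum_n(f_n/f)\cos(2\pi nk_r/N)$. It is smaller than $1$ for $k_r\ne0$, because every $f_n$ is positive.

For (ii) we expand the exponential, as in the proof of Bennett's inequality \cite{Bennett}. By Eq.~(\ref{moments}), $|\langle Y^j\rangle_\nu|\le B_\nu^j/D$ for $j\ge2$, and the linear term vanishes. Therefore
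\begin{equation}
\langle e^{\tau sY}\rangle_\nu\le1+\frac1D\,e^{\tau sB_\nu}.
\end{equation}
For the trivial $\nu$, the left side is exactly $1$. For the other $\nu$ we use $C_\nu\ge N$, which gives $B_\nu\le2\sqrt{C_r/N}\,C_\nu=(L_d/R_r)\,C_\nu$. We set $s=t=R/L_d$, which is allowed because $C_r\ge C_F>N/4$ implies $R_r<L_d$. Using $Z_0(\tau)\ge1$ in Eq.~(\ref{GY}), we obtain
\begin{equation}
e^{\tau tC_r}\mathcal G_r(t)\le1+\frac1D\sum_{\substack{\nu:\,k_\nu=0\\ \nu\ne\{1\}}}d_\nu^2\,e^{-\tau(1-R/R_r)C_\nu}
=1+\frac{Z_0\big(\tau(1-R/R_r)\big)-1}{D}.
\end{equation}
For $f=1$ the logarithm of the left side is $\tau tC_r-u_r(t)$. The inequality $\ln(1+y)\le y$ and Eq.~(\ref{sandwich}) now give Eq.~(\ref{casimir}).

For (iii), note that $Z_0=1$ and $Z_k=d_{[k]}^2e^{-\tau C_{[k]}}$ up to exponentially small relative corrections. Equation (\ref{tension}) then gives Eq.~(\ref{kstring}).

Next, the pair $(\lambda,\nu)=(r,\{1\})$ shows that $e_r(t)\le C_r$. A minimizing pair must therefore have $C_\lambda\le C_r$ or $C_\nu\le C_r$. Only finitely many pairs with $\lambda\subset r\otimes\nu$ do so, and hence $e_r$ is piecewise linear. For $\tau\ge1$, the double sum in Eq.~(\ref{G}) is at least its minimizing term. It is at most $e^{-(\tau-1)e_r(s)}$ times its value at $\tau=1$. Consequently $u_r(s)/\tau\to e_r(s)$. Since $0\le u_r/\tau\le C_r$, we may take the limit in Eq.~(\ref{Vt}). On each linear piece the slope of the limit is
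\begin{equation}
e_r+(1-t)\,e_r'=tC_\lambda+(1-t)C_\nu+(1-t)(C_\lambda-C_\nu)=C_\lambda .
\end{equation}
This completes the derivation.

Statement (iii) reproduces the particle picture of screening: the source binds gluons in the representation $\nu$, and the remaining string carries the charge $\lambda$. For the adjoint source, every pair other than $(A,\{1\})$ and $(\{1\},A)$ has both Casimirs at least $N$. Hence
\begin{equation}
V_A(R)/\sigma\to N\min(R,L_d/2).
\end{equation}
The string breaks exactly at $R_A=L_d/2$, so the range in (ii) cannot be enlarged for this representation. For the antisymmetric tensors $e_r(t)=tC_{[k]}$, and the limit is $C_{[k]}R$ at all distances.

The Casimir law for $k$-strings can be obtained in the vortex picture by choosing the $f_n$ suitably \cite{Greensite:2002,Greensite}. Here the $f_n$ are fixed by Eq.~(\ref{fn}), and the law $\sigma_k/\sigma_1\to k(N-k)/(N-1)$ is a consequence. Moreover, convexity confines the fundamental force at all distances to the interval
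\begin{equation}\label{fund}
\sigma_1\le V_F'(R)\le\sigma C_F .
\end{equation}
By Eq.~(\ref{kstring}), its relative width is $2\ln N/(\tau C_F)$, up to exponentially small terms. As a result, the intermediate and asymptotic fundamental tensions are close for every large $\tau$, with no relation imposed between parameters. This does need the filled vacuum, since for $f<1$ Eq.~(\ref{tension}) gives $\sigma_k\le-\rho\ln(1-f)$.

The derivations of (i) and (ii) apply to any compact simple gauge group. One replaces $\mathbb Z(N)$ by its center and $D$ by its dimension, and takes $R\le L_d$ in (ii). The number $N$ in $R_r$ becomes the smallest Casimir of a nontrivial representation on which the center acts trivially. For G$_2$ all potentials are then convex and screened, and Eq.~(\ref{casimir}) holds with $R_r=\frac12L_d\sqrt{C_{\{7\}}/C_r}$.

\subsection{Explicit bounds for the SU(4) potentials}\label{subsect3}

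For SU(4) the sums $Z_k$ can be bounded by hand. When two highest weights are added, Weyl's dimension formula gives $d_{\lambda+\nu}\le d_\lambda d_\nu$. Also $C_{\lambda+\nu}\ge C_\lambda+C_\nu$, because dominant weights have a non-negative inner product. Summing over the three Dynkin labels, we get
\begin{equation}\label{tail}
\sum_\lambda d_\lambda^2e^{-2C_\lambda}\le\big(1-16e^{-15/4}\big)^{-2}\big(1-36e^{-5}\big)^{-1}<3.4 .
\end{equation}
Hence $Z_0(y)-1\le2.4\,e^{-4(y-2)}$ for $y\ge2$. Here $R_r=L_d/\sqrt{C_r}$, so Eq.~(\ref{casimir}) becomes
\begin{equation}\label{su4}
0\le\delta_r(R)\equiv1-\frac{V_r(R)}{\sigma C_rR}\le\frac{0.16}{\tau tC_r}\,e^{-4(y-2)},\qquad y=\tau\big(1-t\sqrt{C_r}\big)\ge2 .
\end{equation}
By convexity $\delta_r$ is non-decreasing, so a bound at one distance holds at all smaller distances.

As an example, take $f=1$ and $\tau=20$. The Casimir window considered in Ref.~\cite{Nejad:2024} is $R\le0.2L_d$. In this window Eq.~(\ref{su4}) gives $\delta_r<10^{-19}$ for $\{4\}$, $\{6\}$ and $\{15\}$, and $\delta_r<10^{-5}$ for every representation with $C_r\le16$. In the doubled window $R\le0.4L_d$, it still gives $\delta_r<4\times10^{-6}$ for these three representations.

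Every representation other than $\{1\}$, $\{4\}$, $\{\bar4\}$ and $\{6\}$ has $C_\lambda\ge15/4$. By Eq.~(\ref{tail}), these others contribute less than $2.4\,e^{-67.5}$ to any $Z_k(20)$. Therefore, with errors below $10^{-8}\rho$,
\begin{equation}
\sigma_1=\rho\,(37.5-\ln16),\qquad\sigma_2=\rho\,(50-\ln36).
\end{equation}
The forces for $\{4\}$ and $\{6\}$ thus vary by less than $7.5\%$ over all distances. Table \ref{tab} compares these results with those of the square ansatz.

\begin{table}[h!]
\caption{SU(4) potentials from the square ansatz with the parameters of Ref.~\cite{Nejad:2024}, and from the non-Abelian constraint with $f=1$ and $\tau=20$. All entries follow from the formulas in the text.}\label{tab}
\begin{tabular}{lcc}
\hline\hline
 & square ansatz & non-Abelian constraint\\
\hline
convexity & fails for $\{4\}$, $\{6\}$, $\{15\}$ & holds for all $r$\\
relative error of $V_{\{15\}}/V_{\{4\}}$ & $0.119\,t+O(t^2)$ & below $10^{-5}$ for $t\le0.4$\\
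$\sigma_1/V'_{\{4\}}(0)$ & $1.005$ (tuned) & $0.926$\\
$\sigma_2/V'_{\{6\}}(0)$ & $1.515$ & $0.928$\\
$\sigma_2/\sigma_1$ & $2.010$ & $1.337$\\
\hline\hline
\end{tabular}
\end{table}

\section{Conclusion}\label{Sect3}

In the domain structure model, a static potential is convex exactly when the averaged group factor $w_r$ is log-convex in the enclosed area. The square ansatz cannot satisfy this for all representations, and it fails already for the three SU(4) potentials of Ref.~\cite{Nejad:2024}. Averaging over the flux repairs the dilute vacuum of $z_0$ domains and vortices under the explicit condition (\ref{sufficient}). However, an SU(4) vacuum without $z_2$ vortices cannot combine convexity and Casimir scaling with a constant fundamental force.

Imposing the center constraint on the ordered product of the fluxes gives convexity and exact $N$-ality for all SU($N$) representations and all values of the parameters. If the domains fill the vacuum and the fluctuations are strong, the same constraint gives exponentially accurate Casimir scaling and string breaking at a definite distance. It also gives the Casimir law for $k$-strings and a nearly constant fundamental force.

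These are results about the model. As in the earlier work, the domains are assumed to be independent and the perturbative part of the potential is left out. We have not derived the domains from four-dimensional Yang--Mills theory, nor fitted $\rho$, $\tau$ and $L_d$ to lattice data. Such a fit would be a real test, because these three numbers determine the potentials of all representations in the filled vacuum.

\begin{thebibliography}{99}
\bibitem{Deldar:1999vi} S.~Deldar, \textit{Static SU(3) potentials for sources in various representations}, Phys.\ Rev.\ D {\bf 62}, 034509 (2000).
\bibitem{Bali:2000un} G.~S.~Bali, \textit{Casimir scaling of SU(3) static potentials}, Phys.\ Rev.\ D {\bf 62}, 114503 (2000).
\bibitem{Kratochvila} S.~Kratochvila and P.~de Forcrand, \textit{Observing string breaking with Wilson loops}, Nucl.\ Phys.\ B {\bf 671}, 103 (2003).
\bibitem{Bachas} C.~Bachas, \textit{Convexity of the quarkonium potential}, Phys.\ Rev.\ D {\bf 33}, 2723 (1986).
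\bibitem{Faber} M.~Faber, J.~Greensite and \v S.~Olejn\'ik, \textit{Casimir scaling from center vortices: Towards an understanding of the adjoint string tension}, Phys.\ Rev.\ D {\bf 57}, 2603 (1998).
\bibitem{Greensite} J.~Greensite, K.~Langfeld, \v S.~Olejn\'ik, H.~Reinhardt and T.~Tok, \textit{Color screening, Casimir scaling, and domain structure in G(2) and SU(N) gauge theories}, Phys.\ Rev.\ D {\bf 75}, 034501 (2007).
\bibitem{Deldar:2010} S.~Deldar and S.~Rafibakhsh, \textit{Removing the concavity of the thick center vortex potentials by fluctuating the vortex profile}, Phys.\ Rev.\ D {\bf 81}, 054501 (2010).
\bibitem{Lookzadeh} H.~Lookzadeh and M.~Hosseini, \textit{On the non-physical concavity of the quark potentials within the thick center vortex model}, arXiv:2011.13882.
\bibitem{Nejad:2019} S.~M.~Hosseini Nejad, \textit{Domain structures and quark potentials in SU(3) gauge theory}, Phys.\ Rev.\ D {\bf 100}, 114504 (2019).
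\bibitem{Nejad:2024} S.~M.~Hosseini Nejad, \textit{Influence of center vortex interactions on the static potentials}, arXiv:2411.10589.
\bibitem{Nejad:2026} S.~M.~Hosseini Nejad, \textit{Domain structures and static potentials in G$_2$ gauge theory}, arXiv:2606.21693.
\bibitem{Brzoska} A.~M.~Brzoska, F.~Lenz, J.~W.~Negele and M.~Thies, \textit{Diffusion of Wilson loops}, Phys.\ Rev.\ D {\bf 71}, 034008 (2005).
\bibitem{Arcioni} G.~Arcioni, S.~de Haro and P.~Gao, \textit{A diffusion model for SU(N) QCD screening}, hep-th/0511213.
\bibitem{Buividovich} P.~V.~Buividovich and M.~I.~Polikarpov, \textit{Random walks of Wilson loops in the screening regime}, arXiv:0704.3367.
\bibitem{Migdal} A.~A.~Migdal, \textit{Recursion equations in gauge field theories}, Sov.\ Phys.\ JETP {\bf 42}, 413 (1975).
\bibitem{Rusakov} B.~Rusakov, \textit{Loop averages and partition functions in U(N) gauge theory on two-dimensional manifolds}, Mod.\ Phys.\ Lett.\ A {\bf 5}, 693 (1990).
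\bibitem{Cordes} S.~Cordes, G.~Moore and S.~Ramgoolam, \textit{Lectures on 2D Yang-Mills theory, equivariant cohomology and topological field theories}, hep-th/9411210, Sec.~3.5.
\bibitem{Deldar:2007} S.~Deldar and S.~Rafibakhsh, \textit{Confinement and the second vortex of the SU(4) gauge group}, Phys.\ Rev.\ D {\bf 76}, 094508 (2007).
\bibitem{Oxman} L.~E.~Oxman, J.~A.~Mickley and D.~B.~Leinweber, \textit{Emergence and polymer physics of the center-vortex network: Confronting SU(4) lattice Yang-Mills theory}, arXiv:2611.09865, and references therein.
\bibitem{Humphreys} J.~E.~Humphreys, \textit{Introduction to Lie Algebras and Representation Theory} (Springer, New York, 1972), Secs.~13 and 21.
\bibitem{Bennett} G.~Bennett, \textit{Probability inequalities for the sum of independent random variables}, J.\ Amer.\ Statist.\ Assoc.\ {\bf 57}, 33 (1962).
\bibitem{Greensite:2002} J.~Greensite and \v S.~Olejn\'ik, \textit{k-string tensions and center vortices at large N}, hep-lat/0209088.
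\end{thebibliography}
\end{document}
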